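\documentclass[10pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\res}{\operatorname{Res}}
\newcommand{\const}{\operatorname{const}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Minimal surfaces from degenerate configurations]{Screw Motion Invariant Minimal Surfaces from Degenerate Configurations of Helicoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
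We study embedded, screw motion invariant minimal surfaces in $\R^3$ near a parking garage limit. Earlier constructions require the limiting configuration of helicoids to be non-degenerate. We reduce the gluing problem to finding critical points of a small perturbation of the point vortex energy, and we replace non-degeneracy by a topological condition. We then obtain many families in each genus and prove Freese's conjecture that some of these surfaces have no symmetries except screw motions.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about properly embedded minimal surfaces in $\R^3$ that are invariant under a screw motion. Following Freese \cite{Fre}, we call them SMIMS. They tend to come in families parametrized by the screw angle, and these families often degenerate to a parking garage structure, in which finitely many helicoidal columns are joined by nearly horizontal sheets. We ask which arrangements of columns occur.

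After the helicoid, the classical examples are Karcher's twisted saddle towers \cite{Kar}, the surfaces with planar ends studied by Callahan, Hoffman and Karcher \cite{CHK}, and the periodic genus one helicoids of Weber, Hoffman and Wolf \cite{WHW}. They represent the three classes of \cite{Fre}: Scherk type, planar type and helicoid type.

Traizet and Weber \cite{TW} were the first to construct SMIMS from the parking garage limit. They used the opening of nodes from \cite{Tra}, with the columns placed along a line. Freese \cite{Fre} allowed columns anywhere in the plane and proved that each balanced and non-degenerate configuration is the limit of a family. Balanced configurations are the rotating crystals of point vortex dynamics \cite{Aref}. Chen and Freese \cite{CF} developed this connection and extended it to translating and stationary crystals.

These constructions end with the implicit function theorem, so they assume non-degeneracy, possibly after symmetries have been imposed. This hypothesis is hard to check. It is left open for an infinite list of configurations in \cite{Fre}. It also keeps one from using minimization or minimax methods, which produce balanced configurations without any control of the Hessian.

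We show that the gluing problem is itself variational. Near the limit, critical points of a function $W_t$ of the positions of the columns give embedded surfaces, and $W_t$ converges to the vortex energy $W$. This has the following consequence, which is a special case of Theorem \ref{main}.

\begin{theorem}\label{intro1}
Every balanced configuration that is an isolated critical point of $W$ modulo rotations, with non-trivial local homology, is the parking garage limit of a family of SMIMS.
\end{theorem}

Theorem \ref{main} also applies to sets of configurations that are not isolated. Moreover, the topology of the configuration space now forces surfaces to exist. Here and below, genus refers to the two-ended quotient described in Theorem \ref{main}.

\begin{theorem}\label{count}
For each $g\ge1$ there are at least $\max\{g,\,g^2/16\}$ families of SMIMS of Scherk type and genus $g$, all with ends of the same winding number, which are pairwise non-congruent for each small screw angle. If $g=km$ with integers $m\ge11$ and $k\ge12m\log m$, there are at least $2^{m-1}$ such families.
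\end{theorem}

Freese conjectured that there are SMIMS whose only symmetries are screw motions \cite[Conjecture 1.5]{Fre}. The evidence came from asymmetric vortex crystals found numerically, as in \cite{AV}. We prove the conjecture.

\begin{theorem}\label{nosym}
For each sufficiently large odd $k$ there is a family of SMIMS of genus $7k$ such that the full isometry group of each member is infinite cyclic, generated by a screw motion.
\end{theorem}

We have not been able to decide whether \emph{every} balanced configuration is a limit. Section \ref{questions} treats the simplest case outside our hypothesis and explains what remains.

Our method combines two known ideas. One is to find minimal surfaces by varying the conformal structure in the energy of a harmonic map, as in \cite{SY}. The other is finite-dimensional variational reduction, as in \cite{AB}. The Riemann surface we use is that of \cite{Fre}. Morse theory was applied to the vortex energy itself by Palmore \cite{Plm} and Roberts \cite{Rob}.

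\section{Main Results}\label{mains}

Fix $n\ge2$ and charges $\eps_1,\dots,\eps_n\in\{\pm1\}$, and let $N=\sum\eps_j$.

\begin{definition}
A configuration is an $n$-tuple $p$ of distinct points of $\C$, and $\mathcal C$ is the space of configurations. We call $p$ balanced if all the forces
\[
F_j=\overline{p_j}+\sum_{k\ne j}\frac{\eps_k}{p_j-p_k}
\]
vanish.
\end{definition}

We set
\[
W(p)=-\frac12\sum_j\eps_j|p_j|^2-\sum_{j<k}\eps_j\eps_k\log|p_j-p_k|,\qquad I(p)=\sum_j|p_j|^2 .
\]
Then $dW=-\sum\eps_j\re(F_j\,dp_j)$, so the balanced configurations are the critical points of $W$. Those called non-degenerate in \cite{Fre} are the non-degenerate critical points on $\mathcal C/SO(2)$.

Let $\mathcal G$ be the product of $O(2)$ with the group of permutations that preserve charges. A \emph{symmetry class} $Y$ is a connected component of the fixed set in $\mathcal C$ of a subgroup of $\mathcal G$. If this component is invariant under $SO(2)$, which acts freely, we pass to the quotient. The trivial subgroup gives $Y=\mathcal C/SO(2)$. By the principle of symmetric criticality \cite{Pal2}, a critical point on $Y$ of a $\mathcal G$-invariant function is also a critical point on $\mathcal C$.

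\begin{definition}
A compact set $K\subset Y$ of balanced configurations is persistent if, for every relatively compact open neighborhood $V$ of $K$ in $Y$, each function sufficiently close to $W$ in $C^2(V)$ has a critical point in $V$.
\end{definition}

\begin{lemma}\label{criteria}
The set $K$ is persistent in each of the following cases.
\begin{enumerate}
\item $K$ is the set of minimum points, or of maximum points, of $W$ on a compact region $B\subset Y$, and $K$ does not meet $\partial B$.
\item $K$ is the critical set of $W$ in a compact coordinate region $B\subset Y$, and $\nabla W$ has no zeros on $\partial B$ and has non-zero degree on $B$.
\item $K=\{p\}$ is an isolated critical point of $W|_Y$, and the local homology $H_*(Y^c,Y^c\setminus\{p\})$ is non-zero, where $c=W(p)$ and $Y^c=\{W\le c\}\subset Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cases (1) and (2) follow by restricting to a small compact neighborhood of $K$, using excision of the degree in (2). In case (3), the local homology is the homology of a Gromoll--Meyer pair. Such a pair survives $C^1$-small perturbations, and its homology vanishes if it contains no critical point \cite[Chapter I, \S5]{Cha}.
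\end{proof}

\begin{example}
A non-degenerate configuration satisfies (2) and (3). If all charges are $-1$, then $W$ is proper and bounded below, so its minimizers in any symmetry class form a persistent set.
\end{example}

We write $\R^3=\C\times\R$ and define the screw motions
\[
\sigma(X,x_3)=(e^{\pi it}X,\,x_3+\pi),\qquad S_t=\sigma^2 .
\]
We can now state the main theorem.

\begin{theorem}\label{main}
Let $K\subset Y$ be persistent. Then there are $p^0\in K$, $\delta>0$, a continuous path $p(t)$ in $Y$ tending to $p^0$ as $t\to0$, and a continuous family $\{M_t\}_{0<t<\delta}$ of connected, properly embedded minimal surfaces with the following properties.
\begin{enumerate}
\item $M_t$ is invariant under $\sigma$, and $M_t/S_t$ has genus $n-1$ and two ends. The ends are helicoidal with winding number $1+Nt$ if $N\neq0$, and they are planar and horizontal if $N=0$.
\item As $t\to0$, the translate $M_t-(p_j(t)/\sqrt t,0)$ converges smoothly on compact sets to a helicoid of period $(0,0,2\pi)$. It is right-handed if $\eps_j=1$ and left-handed if $\eps_j=-1$.
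\item After horizontal scaling by $\sqrt t$, the surfaces converge as sets to the union of the vertical lines through the points $p_j^0$ and the multigraphs of $f$ and $f+\pi$, where $f(z)=\sum\eps_j\arg(z-p_j^0)$.
\end{enumerate}
\end{theorem}

It follows from a reduction that makes no assumption on the configurations. Throughout, we put
\[
\tau=t\log t .
\]
We call a quantity \emph{analytic} if it is locally the restriction to $\tau=t\log t$ of a real-analytic function of $t$, $\tau$ and the other parameters, defined for $(t,\tau)$ in a neighborhood of $(0,0)$.

\begin{theorem}\label{reduction}
Let $U\subset\mathcal C$ be open, relatively compact and $\mathcal G$-invariant. For all small $t>0$ there is a smooth $\mathcal G$-invariant function $W_t$ on $U$ such that $dW_t$ is analytic and
\begin{equation}\label{expansion}
W_t=W+\tfrac14\,t\log(1/t)\,I+O(t),
\end{equation}
together with all derivatives in $p$. Each critical point $p$ of $W_t$ determines a connected, properly embedded minimal surface $M_t(p)$, which depends continuously on $(t,p)$ and satisfies (1) of Theorem \ref{main}. If $t\to0$ and $p\to p^0$, then (2) and (3) hold as well.
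\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{expansion} and persistence, there are $t_i\to0$ and critical points $p^i\in Y$ of $W_{t_i}$ that converge to some $p^0\in K$. It remains to replace this sequence by a path.

Near $(0,p^0)$, the set of pairs $(t,p)$ with $t>0$, $p\in Y$ and $dW_t(p)=0$ is definable in the structure $\R_{\mathrm{an},\exp}$, which is o-minimal \cite{DMM}. In an o-minimal structure, each point in the closure of a definable set is the endpoint of a continuous definable curve in that set, and each coordinate of the curve is eventually constant or strictly monotone \cite{vdD}. So we obtain a curve ending at $(0,p^0)$ that can be parametrized by $t$. We take $M_t=M_t(p(t))$.
\end{proof}

\begin{remark}
If $p^0$ is non-degenerate, \eqref{expansion} gives $p(t)=p^0+O(|\tau|)$ modulo rotations. Then $p_j(t)$ may be replaced by $p_j^0$ in (2), and we recover the main theorem of \cite{Fre}.
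\end{remark}

The proof of Theorem \ref{reduction} occupies Sections 3--7. In Sections 3--5 we construct, for every configuration, a harmonic map with the desired periods. In Section 6 we show that this map is conformal at the critical points of its energy, and in Section 7 that it is then an embedding. Section 8 contains the applications.

\section{The Riemann surface}

\subsection{Construction and symmetry}

Enlarging $U$, we may assume that it is connected. Choose $R$ and $0<\eta<1/4$ so that $|p_j|<R-1$ and $|p_j-p_k|>8\eta$ on $\overline U$. Given $p\in U$ and $\rho\in[\frac12,2]^n$, put
\[
r_j=\tfrac12\rho_j\sqrt t,\qquad v_j=z-p_j,\qquad \zeta_j=v_j/r_j,\qquad \Omega=\{z\in\C:|\zeta_j|\ge1\text{ for all }j\}.
\]
The antiholomorphic involution $\iota_j:\zeta_j\mapsto-1/\overline{\zeta_j}$ is the antipodal map on the $j$th boundary circle. Gluing each circle to itself by $\iota_j$ gives a non-orientable surface $\Sigma_0$ with a conformal structure, $n$ cross-caps and one puncture. Its orientation cover is the Riemann surface of \cite{Fre}, which has genus $n-1$ and two punctures.

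\subsection{Equivariant maps}

Let $\widetilde\Omega$ be the infinite cyclic cover of $\Omega$ on which
\[
L=\sum\eps_j\log(z-p_j)
\]
is single-valued, and let $T$ be the deck transformation that adds $2\pi i$ to $L$. We write $E=e^{tL}$. Over an annulus around $p_j$ we use $\log\zeta_j$ as a coordinate, and we write $L=\eps_j\log v_j+L_j$ with $L_j$ holomorphic for $|v_j|<8\eta$. There we lift $\iota_j$ to
\[
\log\zeta_j\mapsto-\overline{\log\zeta_j}+\pi i\eps_j .
\]
The square of this lift is $T$. For $|z|\ge R$ we write $z=|z|e^{i\theta}$ and use the branch $L=N\log z+O(1/z)$.

\begin{definition}
Harmonic functions $Z:\widetilde\Omega\to\C$ and $h:\widetilde\Omega\to\R$ are equivariant if they extend harmonically across the boundary and
\[
Z\circ T=e^{2\pi it}Z,\qquad h\circ T=h+2\pi,\qquad Z\circ\iota_j=e^{\pi it}Z,\qquad h\circ\iota_j=h+\pi .
\]
\end{definition}

With $X=Z/\sqrt t$, an equivariant pair defines a harmonic map $\mathbf x=(X,h):\Sigma_0\to\R^3/\sigma$. Thus all periods are closed from the start, and the difficulty is to make $\mathbf x$ conformal.

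Let $\mathcal A$ be the Banach space of functions $\sum_j\sum_{m\ge1}c_{jm}(\eta/v_j)^m$, with the $\ell^1$ norm of the coefficients. Multiplying by $e^{\pm tL_j}$ and taking the Laurent series in $v_j/\eta$ are bounded operators from $\mathcal A$ to $\ell^1(\Z)$, and they depend real-analytically on $(p,t)$. The radii will enter our equations only through $\rho_j$ and the analytic quantities
\[
r_j^2=\tfrac14t\rho_j^2,\qquad \lambda_j=r_j^{2\eps_jt}=\exp\big(\eps_j\tau+\eps_jt\log(\rho_j^2/4)\big).
\]
When we work near a single point $p_j$, we often drop the index $j$.

\section{The height function}

\begin{lemma}\label{height}
For small $t$ there is a unique equivariant $h$ with $h-\im L\to0$ at infinity. It has the form $h=\im L+\re\psi$, where $\psi\in\mathcal A$ is analytic and vanishes at $t=0$. On $\Omega$ we have $|\psi|\le C\sqrt t$ and $|\psi'|\le C(1+|z|)^{-2}$.
\end{lemma}

\begin{proof}
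If $h$ is equivariant, its normal derivative on each circle is odd under the antipodal map. So $h-\im L$ has no flux through the circles, and it is the real part of a holomorphic function $\psi$ with $\psi(\infty)=0$. Near $p_j$, write $\psi-iL_j=\sum_{m\in\Z}H_mv^m$. The condition $h\circ\iota_j=h+\pi$ is equivalent to
\[
H_{-m}=(-1)^mr^{2m}\overline{H_m}\qquad(m\ge1).
\]
The left sides are the coefficients of the principal part of $\psi$ at $p_j$. The right sides are affine in $\psi\in\mathcal A$, analytic, and of size $O(t)$ in operator norm. This gives existence, uniqueness and analyticity.

The same relations show that $\psi$ extends across the circles, with $\psi=O(r)$ and $\psi'=O(1)$ on them. The maximum principle for $\psi$, $\psi'$ and $z^2\psi'$ gives the bounds.
\end{proof}

\section{The horizontal coordinates}

We write $\overline Z_z$ for $\partial_z(\overline Z)$.

\begin{lemma}\label{horizontal}
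For small $t$ there is a unique equivariant $Z$ such that
\begin{equation}\label{ansatz}
Z_z=Ea,\qquad \overline Z_z=tE^{-1}b,\qquad \int_0^{2\pi}e^{-iNt\theta}Z(Re^{i\theta})\,d\theta=0,
\end{equation}
where $a,b$ are holomorphic on $\Omega\cup\{\infty\}$, $a(\infty)=1$ and $b(\infty)=0$. The functions $a-1,b\in\mathcal A$ are analytic. At $t=0$, with $\tau$ regarded as an independent variable,
\begin{equation}\label{limitab}
a=1,\qquad b=\sum_j\left(\frac{\lambda_j\rho_j^2}{4v_j^2}-\frac{\eps_j\overline{p_j}}{(1+\lambda_j^{-1})\,v_j}\right).
\end{equation}
\end{lemma}

\begin{proof}
Near $p_j$, expand
\[
Ea\,dz=\sum_{m\in\Z}A_mv^{m+\eps t}\frac{dv}v,\qquad E^{-1}b\,dz=\sum_{m\in\Z}B_mv^{m-\eps t}\frac{dv}v .
\]
If $Z\circ T=e^{2\pi it}Z$, then $Z$ is obtained by termwise integration with no added constant. Since
\[
\zeta^{m+\eps t}\circ\iota=(-1)^me^{\pi it}\,\overline\zeta^{\,-m-\eps t},
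\]
the condition $Z\circ\iota=e^{\pi it}Z$ becomes $t\overline{B_{-m}}=(-1)^{m+1}r^{2m+2\eps t}A_m$ for all $m\in\Z$. We rewrite this as
\begin{align}
A_{-m}&=(-1)^{m+1}t\lambda^{-1}r^{2m}\,\overline{B_m}&&(m\ge0),\label{eqA}\\
B_{-m}&=(-1)^{m+1}\tfrac14\lambda\rho^2r^{2m-2}\,\overline{A_m}&&(m\ge1).\label{eqB}
\end{align}
Using \eqref{eqA} with $m=0$ to eliminate $A_0$, the termwise integral is
\begin{equation}\label{eqZ}
Z=-\eps\overline{B_0}\big(\lambda^{-1}v^{\eps t}+\overline v^{\,-\eps t}\big)+\sum_{m\ne0}\left(\frac{A_mv^{m+\eps t}}{m+\eps t}+\frac{t\overline{B_m}\,\overline v^{\,m-\eps t}}{m-\eps t}\right).
\end{equation}
No term of this formula is singular at $t=0$.

Choose points $z_j$ with $\eta<|z_j-p_j|<2\eta$. Join them to $z=R$ by paths that avoid the disks $|v_k|\le\eta$ and are disjoint except at $R$. These choices can be kept fixed for nearby $p$. Given $a-1,b\in\mathcal A$, define $Z$ by integrating the first two equations of \eqref{ansatz}, with the constant fixed by the third. We impose \eqref{eqA} and \eqref{eqB}, and we require that the continuation of $Z$ along the $j$th path satisfy \eqref{eqZ} at $z_j$.

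These equations are necessary. They are also sufficient. Indeed, they imply that $Z$ equals the series \eqref{eqZ} near each $z_j$, and that this series converges for $r^2/2\eta<|v|<2\eta$. So $Z$ is multiplied by $e^{2\pi i\eps_jt}$ along the $j$th generator of $\pi_1(\Omega)$. Hence it descends to $\widetilde\Omega$ and is equivariant.

We now have a real-affine system for $(a-1,b)\in\mathcal A^2$, with values in a product of $\ell^1$ spaces and $\C^n$. It is analytic in operator norm. At $t=0$ it is triangular: \eqref{eqA} prescribes all the coefficients of $a-1$, then \eqref{eqB} prescribes those of $b$ other than the residues $B_0$, and finally \eqref{eqZ} prescribes the residues. Its linear part is therefore invertible for small $(t,\tau)$.

At $t=0$ we find $a=1$ and $Z=z$. Then $B_{-1}=\lambda\rho^2/4$ and $B_{-m}=0$ for $m\ge2$, while \eqref{eqZ} reads $z=-\eps\overline{B_0}(\lambda^{-1}+1)+v$. This is \eqref{limitab}.
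\end{proof}

We will also need the expansion at infinity. Put $\kappa=1+Nt$, and for $|z|\ge R$ write
\[
Z=\sum_{m\in\Z}Z_m(|z|)\,e^{i(m+Nt)\theta}.
\]
By \eqref{ansatz}, $Z_m$ is a multiple of $|z|^{-|m+Nt|}$ for $m\ne0,1$, and
\begin{equation}\label{infinity}
Z_0(R)=0,\qquad Z_1=\kappa^{-1}|z|^\kappa+\beta|z|^{-\kappa}
\end{equation}
for some $\beta\in\C$.

\section{The conformality problem}

The map $\mathbf x$ is conformal if and only if its Hopf differential $\Phi\,dz^2$ vanishes, where
\[
\Phi=X_z\overline X_z+h_z^2=ab+h_z^2 .
\]
This function is holomorphic on $\Omega$ and zero at infinity. We write $\res_j$ for $\frac1{2\pi i}\oint(\cdot)\,dz$, taken around the $j$th circle.

\begin{lemma}\label{hopf}
The numbers $\res_j(v_j\Phi)$ are real. If $t$ is small and $\res_j\Phi=\res_j(v_j\Phi)=0$ for all $j$, then $\Phi=0$.
\end{lemma}

\begin{proof}
Near $p_j$ write $v^2\Phi=\sum\phi_mv^m$. By equivariance, $\iota_j$ pulls the Hopf differential back to its conjugate. This means that $\phi_{-m}=(-1)^mr^{2m}\overline{\phi_m}$. In particular, $\phi_0=\res_j(v\Phi)$ is real. Under the hypothesis we have $\phi_1=\phi_0=\phi_{-1}=0$.

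Let $\mu$ be the maximum of $|\Phi|$ on the circles $|v_j|=\eta$, so that $|\phi_m|\le\mu\eta^{2-m}$. On $|v|\ge\eta$, the principal part of $\Phi$ at $p_j$ is then bounded by $\mu\sum_{m\ge2}(r/\eta)^{2m}$. Since $\Phi$ is the sum of its principal parts, we obtain $\mu\le Ct^2\mu$, and hence $\mu=0$.
\end{proof}

The next step is to show that these residues are the partial derivatives of a single function. With $\Omega_R=\Omega\cap\{|z|<R\}$, we define the renormalized energy
\[
\mathcal E(p,r)=\frac12\int_{\Omega_R}|\nabla h|^2+\frac12\int_{|z|>R}|\nabla(h-N\theta)|^2-\frac{2\pi}t\re\beta .
\]

\begin{proposition}\label{variation}
For fixed $t$, the function $\mathcal E$ is $\mathcal G$-invariant, and
\[
d\mathcal E=4\pi\sum_j\re\Big(\res_j\Phi\;dp_j+\res_j(v_j\Phi)\,\frac{dr_j}{r_j}\Big).
\]
\end{proposition}

\begin{proof}
By uniqueness, rotating the configuration by an angle $\alpha$ replaces $(Z,h)$ with $(e^{i\kappa\alpha}Z,h+N\alpha)$ at corresponding points. Conjugating it replaces $(Z,h)$ with $(\overline Z,-h)$. Neither operation changes $\mathcal E$, and neither does relabeling.

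Now vary $(p,r)$ with a parameter $s$, and let a dot denote the derivative at fixed $z$. The $j$th circle moves by similarities with velocity $V_j=\dot p_j+(\dot r_j/r_j)v_j$, and these similarities conjugate the involutions $\iota_j$ to one another. Let $f$ be $X$ or $h$, and let $\Phi_f$ be its contribution to $\Phi$. On each circle, let $\nu$ be the unit normal pointing away from the center.

Under $\iota_j$, the function $\dot f+df(V_j)$ is multiplied by $e^{\pi it}$ if $f=X$ and by $1$ if $f=h$. The function $\partial_\nu f$ is multiplied by the opposite number. Their real inner product is thus odd, and its integral over the $j$th circle is zero. Green's formula gives
\begin{align}
\frac d{ds}\,\frac12\int_{\Omega_R}|\nabla f|^2
&=\oint_{|z|=R}\langle\partial_\nu f,\dot f\rangle+\sum_j\oint_{|\zeta_j|=1}\Big(\langle\partial_\nu f,df(V_j)\rangle-\tfrac12|\nabla f|^2\langle V_j,\nu\rangle\Big)\notag\\
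&=\oint_{|z|=R}\langle\partial_\nu f,\dot f\rangle+4\pi\sum_j\re\res_j(V_j\Phi_f).\label{green}
\end{align}
For the second equality, note that the last integrand equals $2\re(\Phi_fV_j\nu)$ and that $\nu\,|dz|=-i\,dz$.

For $f=h$, the integral over $|z|=R$ is cancelled by the derivative of the second term of $\mathcal E$.

For $f=X$, the same parity argument shows that $\int_{\Omega_R}|\nabla X|^2=\oint_{|z|=R}\langle X,\partial_\nu X\rangle$. We differentiate this identity and compare it with \eqref{green}:
\[
4\pi\sum_j\re\res_j(V_j\Phi_X)=\frac1{2t}\oint_{|z|=R}\big(\langle Z,\partial_\nu\dot Z\rangle-\langle\partial_\nu Z,\dot Z\rangle\big).
\]
The right side splits into Fourier modes. For $m\neq0,1$, the functions $Z_m$ and $\dot Z_m$ are multiples of the same power of $|z|$, so they contribute nothing. For $m=0$, both vanish at $R$. By \eqref{infinity}, the mode $m=1$ contributes $-\frac{2\pi}t\re\dot\beta$. Adding the two cases proves the formula.
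\end{proof}

We can now define $W_t$. At $t=0$ we have $\Phi=b-\frac14(L')^2$ and $\lambda_j=e^{\eps_j\tau}$. Hence \eqref{limitab} gives
\begin{equation}\label{residues}
\res_j(v_j\Phi)=\tfrac14(\lambda_j\rho_j^2-1)+O(t),\qquad
\res_j\Phi=-\tfrac12\big(\eps_jF_j+\tanh(\tau/2)\,\overline{p_j}\big)+O(t).
\end{equation}
Both residues are analytic, so these estimates may be differentiated in $p$ and $\rho$.

By the implicit function theorem, the equations $\re\res_j(v_j\Phi)=0$ have a unique solution $\rho=\rho(p,t)$. It is analytic and satisfies $\rho_j=1+O(|\tau|)$. Let $W_t(p)$ be the value of $\mathcal E/2\pi$ at this solution, plus a constant depending on $t$. Then $W_t$ is $\mathcal G$-invariant, and
\[
dW_t=2\sum_j\re(\res_j\Phi\,dp_j)=dW-\tfrac14\tau\,dI+O(t).
\]
Choosing the constant suitably gives \eqref{expansion}. At a critical point of $W_t$, all the residues in Lemma \ref{hopf} vanish, so $\mathbf x$ is conformal and harmonic. We define $M_t(p)$ as the preimage in $\R^3$ of $\mathbf x(\Sigma_0)$.

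\section{Proof of Embeddedness}

Let $p$ be a critical point of $W_t$. All constants below are uniform in $p$ and $t$, except in the expansions at infinity. It is convenient to use the rotating coordinate
\[
y=\sqrt t\,e^{-itx_3}X .
\]
The functions $y$ and $x_3\bmod\pi$ identify $\R^3/\sigma$ with $\C\times\R/\pi\Z$. On the surface, $y=e^{-ith}Z$ is a single-valued function on $\Omega$. We examine three regions in turn.

\subsection{The columns}

By Lemma \ref{horizontal}, we have
\[
A_1=1+O(|\tau|),\qquad B_0=-\tfrac12\eps\,\overline{p_j}+O(|\tau|),\qquad |A_m|+|B_m|\le C\eta^{-m}\quad(m\ge0).
\]
Equations \eqref{eqA} and \eqref{eqB} control the remaining coefficients. Substituting in \eqref{eqZ}, and using Lemma \ref{height}, we obtain
\begin{equation}\label{core}
y=p_j+\frac{\sqrt t}2\Big(\zeta-\frac1{\overline\zeta}\Big)+O(|\tau|),\qquad h=\eps\arg\zeta+\im L_j(0)+O(\sqrt t).
\end{equation}
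These estimates hold with all derivatives on compact subsets of the $\log\zeta$ plane.

The map $\zeta\mapsto\big(\frac12(\zeta-1/\overline\zeta),\,\eps\arg\zeta\big)$ parametrizes a helicoid with the handedness of $\eps$. It induces an embedding of $\C^*/\iota$ in $\C\times\R/\pi\Z$. So for each fixed $\Lambda$ and small $t$, the map $\mathbf x$ embeds the M\"obius band $1\le|\zeta_j|\le2\Lambda$.

The same bounds give $a=1+O(\sqrt t)$ on the boundary circles, and hence on $\Omega$ by the maximum principle. In particular $Z_z\ne0$, so $\mathbf x$ is an immersion.

\subsection{The end}

Conformality gives $b=-h_z^2/a=O(z^{-2})$. It follows that $Z_0$ is a multiple of $|z|^{Nt}$, also when $N=0$. Since $Z_0(R)=0$, we conclude that $Z_0=0$. Thus, as $z\to\infty$,
\begin{equation}\label{end}
Z=\kappa^{-1}z^\kappa+O(|z|^{-1+|N|t}),\qquad h=N\theta+O(|z|^{-1}),\qquad y=\kappa^{-1}|z|^{Nt}z\,(1+o(1)).
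\end{equation}
So $\mathbf x$ is proper. Its end is asymptotic to the half-helicoid $x_3=(N/\kappa)\arg X$ if $N\ne0$, and to a horizontal plane if $N=0$. As $\theta$ increases by $2\pi$, the end winds $\kappa=1+Nt$ times around the axis.

\subsection{The sheets}

Let $D=\min_j|v_j|$. We have $|E|=1+O(|\tau|)$ for $|z|\le R$, and $|E|=|z|^{Nt}(1+O(t))$ for $|z|\ge R$. Lemma \ref{height} gives $|h_z|\le C/D$, so by conformality
\begin{equation}\label{slope}
\frac{|\overline Z_z|}{|Z_z|}=\frac{t|h_z|^2}{|Ea|^2}\le\frac{Ct}{D^2|E|^2}.
\end{equation}
This ratio is bounded on $\Omega$, and integration gives $|Z|\le C(1+|z|)|E|$. Now $dy=e^{-ith}(dZ-itZ\,dh)$ and $e^{-ith}Z_z=|E|(1+O(\sqrt t))$. Therefore
\begin{equation}\label{dy}
\big|\,dy-|E|\,dz\,\big|\le C\Big(\sqrt t+\frac t{D^2|E|^2}\Big)|E|\,|dz| .
\end{equation}

Let $\Omega(\Lambda)=\{z:|\zeta_j|>\Lambda\text{ for all }j\}$. For a large fixed $\Lambda$ and small $t$, \eqref{dy} shows that $y$ is an orientation-preserving local diffeomorphism on $\Omega(\Lambda)$. By \eqref{core}, it maps the boundary circles to disjoint, positively oriented Jordan curves. By \eqref{end}, it is proper and has degree one at infinity. Counting preimages by winding numbers, we see that $y$ is a diffeomorphism from $\Omega(\Lambda)$ onto the exterior of these curves. The same holds with $2\Lambda$ in place of $\Lambda$.

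Suppose that two points of $\Sigma_0$ have the same image. If both lie in $\Omega(\Lambda)$, they coincide. Otherwise one of them satisfies $|\zeta_j|\le\Lambda$ for some $j$. By \eqref{core}, its image under $y$ lies inside the curve $y(|\zeta_j|=2\Lambda)$. The other point can then lie neither in $\Omega(2\Lambda)$ nor in the band around another $p_k$. So both points lie in the $j$th M\"obius band, and again they coincide. We conclude that $\mathbf x$ is a proper embedding.

The core of each band represents $\sigma^{\pm1}$, while loops in $\Omega$ represent even powers of $\sigma$. Hence $M_t(p)$ is connected, and $M_t(p)/S_t$ is the orientation cover of $\Sigma_0$. This proves (1).

Statement (2) follows from \eqref{core}, since $\tau/\sqrt t\to0$ and since $\Omega(\Lambda)$ stays at distance at least $\Lambda/4$ from the $j$th column. Finally, integrating \eqref{dy} gives $y=z+O(\sqrt t)$ on bounded parts of $\Omega$, and Lemma \ref{height} gives $h=\im L+O(\sqrt t)$. This proves (3) and completes the proof of Theorem \ref{reduction}.\qed

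\section{Surfaces of Scherk type and their symmetries}

In this section all charges are $-1$. Thus $N=-n$, and the ends have winding number $1-nt$.

\subsection{Congruences}

We first show that the surface determines its configuration.

\begin{proposition}\label{congruence}
Let $t$ be small, let $p,p'\in U$ be critical points of $W_t$, and let $\gamma$ be an isometry of $\R^3$ taking $M_t(p)$ to $M_t(p')$. Then $\gamma$ has the form
\[
(y,x_3)\mapsto(Oy,\;c+(\det O)\,x_3)
\]
with $O\in O(2)$ and $c\in\R$. Moreover, $Op=p'$ up to relabeling.
\end{proposition}

\begin{proof}
By \eqref{slope}, the normals of both surfaces tend to the vertical far from the $x_3$-axis. We can find points of $M_t(p)$ that are arbitrarily far both from this axis and from its preimage under $\gamma$. So $\gamma$ preserves the vertical direction.

Let $H$ be the set where the normal is horizontal, that is, where $|Z_z|=|\overline Z_z|$. By \eqref{core} and \eqref{slope}, $H/\sigma$ consists of $n$ closed curves, one homotopic to the core of each band. The horizontal projection of $H$ is bounded and invariant under rotation by $\pi t$, so the smallest disk containing it is centered at $0$. Hence $\gamma$ preserves the axis. The ends of the two surfaces have the same handedness, so $\gamma$ also preserves orientation. This gives the stated form.

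It follows that $\gamma$ normalizes $\langle\sigma\rangle$. It induces an angle-preserving diffeomorphism $\Sigma_0\to\Sigma_0'$, which extends over the punctures and permutes the free homotopy classes of the unoriented cores.

The involutions $\iota_j$ generate a discrete group, the free product of $n$ groups of order two, with fundamental domain $\Omega\cup\{\infty\}$. Its domain of discontinuity is the regular cover of $\Sigma_0\cup\{\infty\}$ defined by the normal closure of the squares of the cores. So our diffeomorphism lifts to a conformal or anticonformal map $f$ between the two domains of discontinuity. This map conjugates the groups, and we may assume that $f(\infty)=\infty$.

The orientation-preserving subgroups are Schottky groups. By the uniqueness part of Koebe's retrosection theorem \cite{Koe}, a conformal conjugacy between the domains of discontinuity of two Schottky groups is a M\"obius transformation. Hence $f$ is a similarity of $\C$. By the chain rule, the interior of $\Omega$ is the set where every non-trivial group element has derivative of norm less than one. Therefore $f(\Omega)=\Omega'$, and the two rotating coordinates satisfy $y'\circ f=Oy$.

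By \eqref{end}, we have $|y|=\kappa^{-1}|z|^\kappa(1+o(1/|z|))$, and likewise for $y'$. So $|f(z)|=|z|+o(1)$, which forces $f\in O(2)$. The leading term of $y$ then shows that $f=O$. Thus $O$ maps the centers $p_j$ to the centers $p_j'$.
\end{proof}

\subsection{Counting families}

\begin{proof}[Proof of the first part of Theorem \ref{count}]
Let $n=g+1$, and let $Y$ be a symmetry class. The function $W|_Y$ is proper and bounded below. Its critical set is semialgebraic, so it has finitely many critical values. For large $c$, the sublevel set $Y^c$ is thus a compact manifold with boundary and a deformation retract of $Y$. For small $t$, the gradient of $W_t$ points outward along $\partial Y^c$.

Suppose that $H^*(Y;\R)$ contains a non-zero product of $\ell-1$ classes of positive degree. By Lusternik--Schnirelmann theory \cite{Pal1}, $W_t$ then has at least $\ell$ critical values on $Y^c$, or else infinitely many critical points there. Each $\mathcal G$-orbit gives only finitely many points of $Y$. In either case we obtain $\ell$ critical points in distinct orbits.

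The space of $\ell$ labeled points in the plane carries a non-zero product of $\ell-1$ classes of degree one \cite{Arn}. Since $\mathcal C\cong S^1\times(\mathcal C/SO(2))$, the class $Y=\mathcal C/SO(2)$ gives $n-1=g$ critical orbits.

Next, for $1\le\ell\le\lfloor n/2\rfloor$, let $Y_\ell$ consist of $\ell$ labeled points in the upper half-plane, their conjugates, and $n-2\ell$ ordered real points. This class is homotopy equivalent to the space of $\ell$ labeled points in the plane, so it gives $\ell$ critical orbits. A finite subgroup of $O(2)$ has at most two conjugacy classes of reflections, so an orbit meets at most two of the $Y_\ell$. We thus obtain at least
\[
\frac12\sum_{\ell=1}^{\lfloor n/2\rfloor}\ell\ \ge\ \frac{g^2}{16}
\]
critical orbits.

By Proposition \ref{congruence}, distinct orbits give non-congruent surfaces. To obtain continuous families, we apply curve selection, as in the proof of Theorem \ref{main}, to the definable set of tuples of critical points in pairwise distinct orbits.
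\end{proof}

\subsection{Concentric rings}

Consider configurations that consist of the origin and $m$ orbits of the rotation of order $k$, so that $n=km+1$. We describe the orbit of a point $z$ by $w=z^k$. Multiplying out over the $k$th roots of unity gives
\begin{equation}\label{ringW}
\frac Wk=\sum_{a=1}^m\Big(\frac12|w_a|^{2/k}-\frac{k+1}{2k}\log|w_a|\Big)-\sum_{a<b}\log|w_a-w_b|+\const .
\end{equation}

\begin{proof}[Proof of the second part of Theorem \ref{count}]
Fix signs $s_a=\pm1$ with $s_1=1$, and let $w_a=s_a(kx_a)^{k/2}$ with $0<x_1<\dots<x_m$. The $x_a$ are local coordinates on a dihedral symmetry class. With $x_a^*=a-\frac12+\frac1{2k}$, formula \eqref{ringW} becomes
\[
\frac Wk=\frac k2\sum_a(x_a-x_a^*\log x_a)-\sum_{a<b}\log\big(1-s_as_b(x_a/x_b)^{k/2}\big)+\const .
\]
Consider the box $|x_a-x_a^*|\le\frac14$. There the second derivative of $x_a-x_a^*\log x_a$ is at least $4/(9m)$. So on the boundary of the box, the first term exceeds its value at the center by at least $k/(144m)$.

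For $a<b$ we have $(x_a/x_b)^{k/2}\le e^{-k/4m}\le m^{-3}$ on the box. Hence the second term is at most $1/m$ in absolute value. Our hypotheses imply $k>288$, so $W$ attains its minimum over the box only in the interior.

By Lemma \ref{criteria}(1) and Theorem \ref{main}, each choice of signs gives a family. Different choices give different $\mathcal G$-orbits, and Proposition \ref{congruence} applies.
\end{proof}

\subsection{Surfaces with only screw motion symmetries}

We now arrange five rings so that neighboring rings are aligned or staggered, but the whole configuration has no axis of symmetry.

\begin{proposition}\label{chiral}
For all large $k$ there is a persistent set of configurations with $n=7k+1$, in a symmetry class $Y$, near which every configuration in $Y$ has exactly the $k$ rotations of order dividing $k$ as its symmetries.
\end{proposition}

\begin{proof}
We take $m=7$ in \eqref{ringW} and group the orbits into five rings, with multiplicities $(m_1,\dots,m_5)=(1,1,2,2,1)$. For $i=1,2,5$, ring $i$ is the point $w=e^{u_i}$. For $i=3,4$, it is the pair $e^{u_i+\omega_i}$, $-e^{u_i-\omega_i}$, with $\omega_i\in\C$ small. Put
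\begin{gather*}
(c_1,\dots,c_5)=(\tfrac12,\tfrac32,3,5,\tfrac{13}2),\qquad R_i^2=kc_i+\tfrac12,\qquad \re u_i=k\log R_i+\xi_i,\\
q_i=e^{u_i-u_{i+1}},\qquad \varphi_i=\arg q_i\qquad(1\le i\le4).
\end{gather*}
Then $(\xi,\varphi,\omega)$ are local coordinates on the symmetry class modulo rotations. For $|\xi_i|\le1$, the number $|q_i|$ is comparable to $(c_i/c_{i+1})^{k/2}$. Explicitly,
\[
|q_1|\asymp(\tfrac13)^{k/2},\quad |q_2|^2\asymp(\tfrac12)^k,\quad |q_3|^2\asymp(\tfrac35)^k,\quad |q_4|^2\asymp(\tfrac{10}{13})^k,\quad |q_2q_3q_4|\asymp(\tfrac3{13})^{k/2}.
\]
Since $\frac3{13}<\frac14$, we obtain
\begin{equation}\label{weak}
|q_2q_3q_4|=o(|q_i|^2)\qquad(i=2,3,4).
\end{equation}
The innermost ring is there to make this estimate true.

Let $\mathcal V(q,\omega)=-\sum\log(1-w_a/w_b)$, where the sum is over pairs with $w_a$ in a ring of smaller index than $w_b$. This function is holomorphic near $0$, independent of $k$, and zero for $q=0$. Formula \eqref{ringW} becomes
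\[
\frac Wk=\sum_im_iR_i^2\Big(\frac12e^{2\xi_i/k}-\frac{\xi_i}k\Big)+\Theta+\const,
\]
where
\[
\Theta=\re\Big(\mathcal V-\sum_{i=3,4}\log\cosh\omega_i\Big)+\sum_{i=3,4}R_i^2e^{2\xi_i/k}\Big(\cosh\frac{2\re\omega_i}k-1\Big).
\]

For the moment we regard $q$ as a small variable independent of $\xi$. The last sum in $\Theta$ is $O(1/k)$ on a fixed complex neighborhood of the real variables. For $q=0$, the point $\omega=0$ is a critical point of $\Theta$ in $\omega$, and it is non-degenerate uniformly in $k$. So for small $q$ there is a unique critical point in a fixed small ball. Its critical value $P(\xi,q)$ is a power series in $q$ and $\overline q$ with no constant term, which converges uniformly in $k$ and $\xi$. Up to $O(1/k)$, its coefficients are those obtained by omitting the last sum in $\Theta$.

The substitution $(u_3,\omega_3)\mapsto(u_3+\pi i,-\omega_3)$ exchanges the two points of ring 3 and changes the signs of $q_2$ and $q_3$. The same operation on ring 4 changes the signs of $q_3$ and $q_4$. Hence, in each monomial of $P$, the total degrees in $(q_2,\overline{q_2})$, in $(q_3,\overline{q_3})$ and in $(q_4,\overline{q_4})$ have the same parity.

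We compute the leading term on each coordinate axis, in the limit $k\to\infty$.
\begin{itemize}
\item On the $q_1$-axis, $\mathcal V=-\log(1-q_1)$, which gives $\re q_1$.
\item On the $q_2$-axis, $\mathcal V=-\log(1+2q_2\sinh\omega_3-q_2^2)$. The quadratic part of $\Theta$ in $(q_2,\omega_3)$ is $\re(q_2^2-2q_2\omega_3-\frac12\omega_3^2)$. Its critical point is $\omega_3=-2q_2$, and its critical value is $3\re q_2^2$.
\item On the $q_3$-axis, the critical point is $\omega=0$, where $\mathcal V=-2\log(1-q_3^2)$. This gives $2\re q_3^2$.
\item On the $q_4$-axis, $\mathcal V=-\log(1-2q_4\sinh\omega_4-q_4^2)$. As for $q_2$, this gives $3\re q_4^2$.
\end{itemize}

Let $i\in\{2,3,4\}$. By the parity rule, the monomials of odd degree in $(q_i,\overline{q_i})$ sum to $O(|q_2q_3q_4|)$. Those of positive even degree, other than the purely quadratic ones, sum to $O(|q_i|^2|q|)$.

We now restore the dependence of $q$ on $\xi$, and we let $\widehat W(\xi,\varphi)$ be $W/k$ with $\omega$ eliminated. Using \eqref{weak}, we find as $k\to\infty$ that
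\begin{align*}
\partial_{\xi_i}\widehat W&=\frac{2m_ic_i}k\,(\xi_i+o(1))&&(1\le i\le5),\\
\partial_{\varphi_1}\widehat W&=-|q_1|\,(\sin\varphi_1+o(1)),\\
\partial_{\varphi_i}\widehat W&=-2d_i|q_i|^2(\sin2\varphi_i+o(1))&&(i=2,3,4),
\end{align*}
where $(d_2,d_3,d_4)=(3,2,3)$. Consider the box
\[
|\xi_i|\le1,\qquad |\varphi_1|,\ |\varphi_2-\tfrac\pi2|,\ |\varphi_3|,\ |\varphi_4|\le\tfrac\pi8 .
\]
Each partial derivative has opposite signs on the corresponding pair of faces, so $\nabla\widehat W$ has degree $\pm1$. The critical point in $\omega$ is unique and non-degenerate. Hence $\nabla W$ also has degree $\pm1$ on the product of the box with the ball in $\omega$. By Lemma \ref{criteria}(2), the critical set in this product is persistent.

On a neighborhood of this product, the five rings have widely different radii. So a symmetry of the configuration fixes the points $e^{u_2}$ and $e^{u_5}$ of the $w$-plane. If it is a rotation, its order therefore divides $k$. If it were a reflection, then $e^{u_2-u_5}=q_2q_3q_4$ would be real. This is impossible, because on the box the argument $\varphi_2+\varphi_3+\varphi_4$ lies in $[\frac\pi8,\frac{7\pi}8]$.
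\end{proof}

\begin{proof}[Proof of Theorem \ref{nosym}]
Apply Theorem \ref{main} to the set of Proposition \ref{chiral}, with $k$ odd. The resulting surfaces $M_t$ have genus $7k$. By Proposition \ref{congruence}, for small $t$ every isometry $\gamma$ of $M_t$ has the form
\[
(y,x_3)\mapsto(e^{2\pi il/k}y,\;x_3+c)
\]
with $l\in\Z$. This is a screw motion about the $x_3$-axis.

On the end, \eqref{end} gives $x_3\equiv N\arg y+o(1)\pmod\pi$. Since $N=-7k-1$, it follows that $c\equiv-2\pi l/k\pmod\pi$. If $c=0$, then $k$ divides $2l$. As $k$ is odd, it divides $l$, and $\gamma$ is the identity. So $\gamma\mapsto c$ is an injective homomorphism into $\frac\pi k\Z$. The isometry group contains $\sigma$, and it is therefore infinite cyclic.
\end{proof}

\section{Additional Questions}\label{questions}

\subsection{Configurations that are not persistent}

The simplest critical point that a perturbation can destroy is a fold. For a fold, the logarithmic term in \eqref{expansion} decides the outcome of our construction.

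\begin{proposition}\label{fold}
Let $p^0\in Y$ be balanced, and suppose that the kernel of the Hessian of $W|_Y$ at $p^0$ is spanned by one vector $e$. Suppose also that $\alpha_1=D^3W(e,e,e)$ and $\alpha_2=dI(e)$ are non-zero. If $\alpha_1\alpha_2<0$, then the conclusion of Theorem \ref{main} holds for $K=\{p^0\}$. If $\alpha_1\alpha_2>0$, then there is a neighborhood of $p^0$ in $Y$ in which $W_t$ has no critical point for small $t$.
\end{proposition}

\begin{proof}
Use the implicit function theorem to eliminate the directions transverse to $e$, and let $s$ be the coordinate along $e$. By \eqref{expansion}, the remaining equation is
\[
\tfrac12\alpha_1s^2+\tfrac14\alpha_2|\tau|+O(|s|^3+|s\tau|+t)=0 .
\]
If $\alpha_1\alpha_2>0$, it has no small solution. If $\alpha_1\alpha_2<0$, it has a solution $s=O(|\tau|^{1/2})$ by the intermediate value theorem, and curve selection applies as before.
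\end{proof}

We do not know whether a fold exists when all charges are $\pm1$. We have also not proved that every SMIMS near a parking garage is one of the surfaces $M_t(p)$. So the following question remains open, although Proposition \ref{fold} suggests where a counterexample might be found.

\begin{question}
Is every balanced configuration the limit of a family of SMIMS?
\end{question}

\subsection{Long-term behavior}

Like those of \cite{TW, Fre}, our families are constructed only for small $t$. When all charges are $-1$, the winding number of the ends would reach zero at $t=1/n$.

\begin{question}
Do the surfaces of Theorems \ref{count} and \ref{nosym} untwist all the way to surfaces with vertical Scherk ends?
\end{question}

\begin{thebibliography}{DMM94}

\bibitem[AB98]{AB} A. Ambrosetti and M. Badiale, \emph{Variational perturbative methods and bifurcation of bound states from the essential spectrum}, Proc. Roy. Soc. Edinburgh Sect. A 128 (1998).

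\bibitem[A+03]{Aref} H. Aref, P. K. Newton, M. A. Stremler, T. Tokieda and D. L. Vainchtein, \emph{Vortex crystals}, Adv. Appl. Mech. 39 (2003).

\bibitem[AV98]{AV} H. Aref and D. L. Vainchtein, \emph{Point vortices exhibit asymmetric equilibria}, Nature 392 (1998).

\bibitem[Arn69]{Arn} V. I. Arnold, \emph{The cohomology ring of the colored braid group}, Math. Notes 5 (1969).

\bibitem[CHK93]{CHK} M. Callahan, D. Hoffman and H. Karcher, \emph{A family of singly periodic minimal surfaces invariant under a screw motion}, Experiment. Math. 2 (1993), 157--182.

\bibitem[Cha93]{Cha} K.-C. Chang, \emph{Infinite Dimensional Morse Theory and Multiple Solution Problems}, Birkh\"auser, 1993.

\bibitem[CF22]{CF} H. Chen and D. Freese, \emph{Helicoids and vortices}, Proc. R. Soc. A 478 (2022).

\bibitem[vdD98]{vdD} L. van den Dries, \emph{Tame Topology and O-minimal Structures}, Cambridge University Press, 1998.

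\bibitem[DMM94]{DMM} L. van den Dries, A. Macintyre and D. Marker, \emph{The elementary theory of restricted analytic fields with exponentiation}, Ann. of Math. 140 (1994).

\bibitem[Fre21]{Fre} D. Freese, \emph{Screw motion invariant minimal surfaces from gluing helicoids}, arXiv:2111.03909.

\bibitem[Kar88]{Kar} H. Karcher, \emph{Embedded minimal surfaces derived from Scherk's examples}, Manuscripta Math. 62 (1988).

\bibitem[Koe10]{Koe} P. Koebe, \emph{\"Uber die Uniformisierung der algebraischen Kurven II}, Math. Ann. 69 (1910).

\bibitem[Pal66]{Pal1} R. S. Palais, \emph{Lusternik--Schnirelman theory on Banach manifolds}, Topology 5 (1966).

\bibitem[Pal79]{Pal2} R. S. Palais, \emph{The principle of symmetric criticality}, Comm. Math. Phys. 69 (1979).

\bibitem[Plm82]{Plm} J. I. Palmore, \emph{Relative equilibria of vortices in two dimensions}, Proc. Natl. Acad. Sci. USA 79 (1982).

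\bibitem[Rob18]{Rob} G. E. Roberts, \emph{Morse theory and relative equilibria in the planar $n$-vortex problem}, Arch. Ration. Mech. Anal. 228 (2018).

\bibitem[SY79]{SY} R. Schoen and S.-T. Yau, \emph{Existence of incompressible minimal surfaces and the topology of three dimensional manifolds with non-negative scalar curvature}, Ann. of Math. 110 (1979).

\bibitem[Tra02]{Tra} M. Traizet, \emph{An embedded minimal surface with no symmetries}, J. Differential Geom. 60 (2002).

\bibitem[TW05]{TW} M. Traizet and M. Weber, \emph{Hermite polynomials and helicoidal minimal surfaces}, Invent. Math. 161 (2005).

\bibitem[WHW09]{WHW} M. Weber, D. Hoffman and M. Wolf, \emph{An embedded genus-one helicoid}, Ann. of Math. 169 (2009).

\end{thebibliography}

\end{document}
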